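# A short proof of convergence to attracting sets for regularized learning in games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertikopoulos, Hsieh and Cevher proved that a set of action profiles with a local energy function attracts regularized Robbins–Monro learning with high probability, and with probability 1 if the energy function is global. We derive both assertions from one supermartingale, obtained by passing the energy through a smooth step. The proof uses no stopping times, maximal inequalities or laws of large numbers, and the initial neighborhood does not depend on the tolerance level. It also shows that the local assertion holds without summability of the bias. A separate short argument treats the companion theorem on coherent sets and removes its additional step-size and moment conditions.

## 1. Introduction

Many learning procedures for games share the same structure. Each player adds noisy payoff information to a running score, converts the score into an action, and plays again. Gradient ascent, exponential weights, and their optimistic and bandit variants are all of this kind. When the noise is averaged out, one can often find an energy that decreases near a given set of outcomes. This raises the question:

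> *Does an energy that decreases on average force the actual sequence of play to converge?*

Mertikopoulos, Hsieh and Cevher [12, Theorem 3] answered it for all these procedures at once. If the energy decreases near a set $\mathcal S$, then play started in a fixed neighborhood of $\mathcal S$ converges to $\mathcal S$ with any prescribed confidence, provided the steps are small. If the energy decreases everywhere, convergence is almost sure. Their proof, which extends the analysis of Mertikopoulos and Zhou [13], comprises four lemmas and three propositions. It tracks three error processes and establishes confinement, recurrence and convergence in turn, using Kolmogorov's inequality, the martingale law of large numbers, Doob's convergence theorem and Gladyshev's lemma.

For the global assertion alone, a short route is classical. It is the almost-supermartingale method of Gladyshev [7] and Robbins and Siegmund [14]; see Karandikar and Vidyasagar [9] for biased signals with growing variance. The local assertion is harder, because the process may leave the region where the energy decreases.

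The usual remedy, due to Kushner [11] and used for example in [10], is to stop the process when its energy reaches a level $a$. The resulting bound on the failure probability contains the ratio of the initial energy to $a$, so the initial neighborhood has to shrink with the tolerance. Fixed neighborhoods are typically obtained from maximal inequalities for the accumulated noise, as in [12, 13] and in the lock-in estimates of Benaïm [2] and Borkar [4]. A deterministic, continuous-time counterpart appears in [1, Theorem G.1].

**Our contributions.** We compose the energy with a smooth step that equals $0$ below a band of energy levels and $1$ above it. The upper plateau makes the drift above the band irrelevant, so nothing needs to be stopped. The lower plateau removes the initial energy from the estimate, so the neighborhood stays fixed. Our results are as follows.

1. **One argument for local and global attraction.** We prove [12, Theorem 3] in full from a second-order Taylor bound and the convergence of nonnegative supermartingales. The two assertions are two limits of the same inequality.
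2. **Non-summable bias.** The same calculation shows that the local assertion does not need the bias to be summable against the step-size.
3. **Coherent sets.** Independently, we reprove the companion result [12, Theorem 4] without the extra conditions in its local case. We also make explicit a uniformity assumption that its global case needs on unbounded action spaces.

The compensated supermartingale below is that of Robbins and Siegmund. Reparametrizing a Lyapunov function is also an old idea, and [12] itself uses an unbounded gauge that is flat near zero to prove boundedness of the iterates. Our contribution is the observation that a gauge flat at *both* ends replaces the whole localization argument.

**Paper outline.** Section 2 describes the model. Section 3 states and proves the main theorem, with the entire proof in Section 3.3. Section 4 treats coherent sets.

## 2. Preliminaries

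### 2.1. Games and mirror maps

Let $\mathcal V$ be a finite-dimensional normed space, with dual $\mathcal Y$ and dual norm $\|\cdot\|_*$. The action profiles of the game form a closed convex set $\mathcal X=\prod_i\mathcal X_i\subseteq\mathcal V$. Player $i$ has payoff function $u_i$, and $v=(\nabla_{x_i}u_i)_i\colon\mathcal X\to\mathcal Y$ is the field of individual payoff gradients. We only need $v$ to be continuous.

Scores are converted to actions by the *mirror map*
$$Q(y)=\arg\max_{x\in\mathcal X}\{\langle y,x\rangle-h(x)\},$$
where $h$ is continuous and strongly convex on $\mathcal X$. This map is continuous, and its image contains the relative interior of $\mathcal X$. We write $x_n\to\mathcal S$ for $\operatorname{dist}(x_n,\mathcal S)\to0$, and $[t]_+$ for $\max\{t,0\}$.

### 2.2. The learning framework

The *regularized Robbins–Monro* process of [12] is
$$Y_{n+1}=Y_n+\gamma_n\hat v_n,\qquad X_n=Q(Y_n),\qquad n=1,2,\dots \tag{RRM}$$
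where $(Y_n)$ is adapted to a filtration $(\mathcal F_n)$. The signal $\hat v_n$ has bias $b_n=\mathbb E[\hat v_n\mid\mathcal F_n]-v(X_n)$, and we assume that almost surely
$$\|b_n\|_*\le B_n,\qquad \mathbb E\big[\|\hat v_n\|_*^2\mid\mathcal F_n\big]\le M_n^2. \tag{1}$$
The moment bound of order $q\ge2$ assumed in [12] implies the second inequality by Jensen's inequality. The parameters follow the schedule
$$\gamma_n=\gamma/n^{\ell_\gamma},\qquad B_n=B/n^{\ell_b},\qquad M_n=Mn^{\ell_\sigma}, \tag{2}$$
with $\gamma>0$, $\ell_\gamma\in[0,1]$, $\ell_b>0$ and $\ell_\sigma<1/2$. In particular, $\sum_n\gamma_n=\infty$. When we take $\gamma$ small, the exponents and the constants $B,M$ are held fixed.

### 2.3. Probabilistic tools

We use two textbook facts [15, Chapters 11 and 14]. The main theorem needs only the first.

- **(D1)** A nonnegative supermartingale $(W_n)$ converges almost surely to a finite limit $W_\infty$. By Fatou's lemma, $\mathbb E[W_\infty\mid\mathcal F_1]\le W_1$.
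- **(D2)** A square-integrable martingale $(L_n)$ satisfies $\mathbb E[\sup_nL_n^2]\le4\sup_n\mathbb E[L_n^2]$. The same holds conditionally on the initial $\sigma$-algebra.

## 3. Convergence to sets with an energy function

### 3.1. Energy functions and admissible levels

The derivative of a function $E\colon\mathcal Y\to\mathbb R$ along the mean dynamics $\dot y=v(Q(y))$ is
$$\dot E(y)=\langle v(Q(y)),\nabla E(y)\rangle.$$
Call a level $a\in(0,\infty]$ *admissible* if
$$\sup\{\dot E(y):\delta<E(y)<a\}<0\qquad\text{for every }\delta\in(0,a).$$
Every positive level below an admissible one is admissible.

**Definition 1** ([12]). Let $\mathcal S\subseteq\mathcal X$ be nonempty and closed. A differentiable function $E\colon\mathcal Y\to[0,\infty)$ is a *local energy function* for $\mathcal S$ if:

- (a) $E$ is $H$-Lipschitz and $\nabla E$ is $\beta$-Lipschitz, for some constants $H,\beta$;
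- (b) for every sequence $(y_n)$, we have $Q(y_n)\to\mathcal S$ if and only if $E(y_n)\to0$;
- (c) some level is admissible.

It is *global* if every finite level is admissible.

*Remark 1.* In [12], a global energy function is one for which all levels $a\le\sup E$ are admissible. This implies our condition. The only case to check is $0<\sup E<\infty$. Here $E$ is nonconstant, since $\inf E=0$ by (b). If the supremum were attained, the continuous function $\dot E$ would vanish at a boundary point of the set of maximizers, and $\sup E$ would not be admissible. So the supremum is not attained, and raising $a$ beyond it adds no points to any band. ◊

### 3.2. Main result and implications

**Theorem 1** ([12, Theorem 3]). *Suppose that $\ell_\gamma+\ell_b>1$ and $\ell_\gamma-\ell_\sigma>1/2$.*

1. *If $\mathcal S$ has a local energy function, there is a neighborhood $\mathcal U$ of $\mathcal S$ in $\mathcal X$ with the following property. For every $\eta>0$ and all sufficiently small $\gamma$,*
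$$\mathbb P(X_n\to\mathcal S\mid X_1\in\mathcal U)\ge1-\eta.$$
2. *If $\mathcal S$ has a global energy function, then $X_n\to\mathcal S$ almost surely, for every $\gamma>0$ and every initialization.*

The proof gives a little more.

**Corollary 1.** *Part 1 holds without the assumption $\ell_\gamma+\ell_b>1$. So does Part 2 if the level $a=\infty$ is admissible.*

For example, the payoff-based methods SPSA and EXP3 with sampling parameter proportional to $n^{-\ell_\delta}$ have $\ell_b=\ell_\sigma=\ell_\delta$ [12, Table 1]. Theorem 1 then requires $1-\ell_\gamma<\ell_\delta<\ell_\gamma-1/2$, which forces $\ell_\gamma>3/4$. Corollary 1 requires only $0<\ell_\delta<\ell_\gamma-1/2$. That a vanishing bias suffices is familiar from the ODE method for bounded iterates [2], but here $Y_n$ may be unbounded.

### 3.3. Technical proofs

Write $E_n=E(Y_n)$. The one auxiliary result we need says that the energy settles on one side of any band in which its drift is negative.

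**Proposition 1.** *Let $E$ satisfy Definition 1(a). Suppose that $\dot E\le-c<0$ on the band $\{\delta<E<a\}$, where $0<\delta<a<\infty$. Put $w=a-\delta$ and*
$$\varepsilon_n=\frac2w\,\gamma_n\Big[HB_n-\frac c2\Big]_++\Big(\frac\beta w+\frac{3H^2}{w^2}\Big)\gamma_n^2M_n^2 .$$
*If $\sum_n\varepsilon_n<\infty$, then:*

- *(i) almost surely, $\limsup_nE_n\le\delta$ or $\liminf_nE_n\ge a$;*
- *(ii) on the event $\{E_1\le\delta\}$, we have $\mathbb P(\liminf_nE_n\ge a\mid\mathcal F_1)\le\sum_n\varepsilon_n$.*

We first deduce the theorem, and then prove the proposition.

**Proof of Theorem 1.** By hypothesis, $\sum_n\gamma_nB_n$ and $\sum_n\gamma_n^2M_n^2$ are finite multiples of $\gamma$ and $\gamma^2$ respectively. Let $a<\infty$ be admissible. Since $[HB_n-c/2]_+\le HB_n$, Proposition 1 applies for every $\delta\in(0,a)$.

By (i) with $\delta=a/2,a/3,\dots$, almost surely either $E_n\to0$ or $\liminf_nE_n\ge a$. In the first case, $X_n\to\mathcal S$. Hence (ii) with $\delta=a/2$ gives, on the event $\{E_1\le a/2\}$,
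$$\mathbb P(X_n\not\to\mathcal S\mid\mathcal F_1)\le R(a,\gamma):=\frac{4H}{a}\sum_n\gamma_nB_n+\Big(\frac{2\beta}{a}+\frac{12H^2}{a^2}\Big)\sum_n\gamma_n^2M_n^2. \tag{3}$$

*Part 1.* Fix $a$. There is an $r>0$ such that $E(y)\le a/2$ whenever $\operatorname{dist}(Q(y),\mathcal S)<r$, since otherwise some sequence would violate Definition 1(b). Let $\mathcal U=\{x\in\mathcal X:\operatorname{dist}(x,\mathcal S)<r\}$, which depends on neither $\eta$ nor $\gamma$. Then (3) holds on $\{X_1\in\mathcal U\}$, and $R(a,\gamma)\le\eta$ for small $\gamma$.

*Part 2.* Fix $\gamma$. Every finite $a$ is admissible, so (3) gives
$$\mathbb P(X_n\not\to\mathcal S)\le\mathbb P(E_1>a/2)+R(a,\gamma).$$
Both terms vanish as $a\to\infty$. ∎

**Proof of Proposition 1.** Define the smooth step
$$\varphi(t)=3s^2-2s^3,\qquad\text{where }s=\min\{1,[t-\delta]_+/w\}.$$
It equals $0$ for $t\le\delta$ and $1$ for $t\ge a$. Its derivative $\varphi'(t)=6s(1-s)/w$ is positive on $(\delta,a)$, zero elsewhere, at most $2/w$, and $(6/w^2)$-Lipschitz. Hence, with $\Delta_n=E_{n+1}-E_n$,
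$$\varphi(E_{n+1})\le\varphi(E_n)+\varphi'(E_n)\Delta_n+\frac3{w^2}\Delta_n^2. \tag{4}$$

By Definition 1(a), we have $\Delta_n\le\gamma_n\langle\hat v_n,\nabla E(Y_n)\rangle+\frac\beta2\gamma_n^2\|\hat v_n\|_*^2$ and $|\Delta_n|\le H\gamma_n\|\hat v_n\|_*$. So (1) gives
$$\mathbb E[\Delta_n\mid\mathcal F_n]\le\gamma_n\big(\dot E(Y_n)+HB_n\big)+\frac\beta2\gamma_n^2M_n^2,\qquad \mathbb E[\Delta_n^2\mid\mathcal F_n]\le H^2\gamma_n^2M_n^2.$$
Whenever $\varphi'(E_n)\neq0$, the point $Y_n$ lies in the band, and so $\dot E(Y_n)+HB_n\le-c/2+[HB_n-c/2]_+$. Taking conditional expectations in (4) therefore yields, wherever $Y_n$ lies,
$$\mathbb E[\varphi(E_{n+1})\mid\mathcal F_n]\le\varphi(E_n)-\frac c2\gamma_n\varphi'(E_n)+\varepsilon_n.$$
In other words,
$$W_n=\varphi(E_n)+\frac c2\sum_{k<n}\gamma_k\varphi'(E_k)+\sum_{k\ge n}\varepsilon_k$$
is a nonnegative supermartingale. By (D1), it has a finite limit $W_\infty$ almost surely.

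Consider a path on which $W_n$ converges. The middle term of $W_n$ is nondecreasing and at most $W_n$, so $\sum_k\gamma_k\varphi'(E_k)<\infty$. The last term tends to $0$, so $\varphi(E_n)$ converges too. If its limit were in $(0,1)$, then $E_n$ would converge to a point of $(\delta,a)$ and $\varphi'(E_n)$ would have a positive limit. This is impossible because $\sum_k\gamma_k=\infty$. The limit is thus $0$ or $1$, which proves (i).

If $\liminf_nE_n\ge a$, then $W_\infty\ge1$. By (D1), this event has conditional probability at most $\mathbb E[W_\infty\mid\mathcal F_1]\le W_1$. Since $W_1=\sum_n\varepsilon_n$ when $E_1\le\delta$, this proves (ii). ∎

The proof of the main theorem is now complete.

**Proof of Corollary 1.** Fix a band. Since $B_n\to0$, the term $[HB_n-c/2]_+$ vanishes outside a finite set of indices that does not depend on $\gamma$. So $\sum_n\varepsilon_n$ is still finite, and it tends to $0$ with $\gamma$. If $\infty$ is admissible, a single $c$ serves for all bands $\{a/2<E<a\}$ with $a\ge2$, and for these $\sum_n\varepsilon_n=O(1/a)$. The proof of Theorem 1 now applies with $R(a,\gamma)$ replaced by this sum. ∎

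## 4. Convergence to coherent sets

### 4.1. Definition and results

Following [12], a nonempty compact set $\mathcal S\subseteq\mathcal X$ is *coherent* if there is a finite set $\mathcal Z\subseteq\mathcal V$ such that:

- (a) $\langle v(x),z\rangle<0$ for all $x\in\mathcal S$ and $z\in\mathcal Z$;
- (b) $Q(y_n)\to\mathcal S$ whenever $\max_{z\in\mathcal Z}\langle y_n,z\rangle\to-\infty$.

**Theorem 2.** *Let $\mathcal S$ be coherent, and let (RRM) follow any schedule of the form (2).*

1. *There is a nonempty open set $\mathcal W\subseteq\mathcal Y$ such that, for every $\eta>0$ and all sufficiently small $\gamma$, we have $\mathbb P(X_n\to\mathcal S\mid Y_1\in\mathcal W)\ge1-\eta$.*
2. *If $\sup\{\langle v(x),z\rangle:x\in\mathcal X,\ z\in\mathcal Z\}<0$, then $X_n\to\mathcal S$ almost surely, for every $\gamma>0$ and every initialization.*

Part 1 is proved in [12, Theorem 4] under one of two further conditions: either $\ell_\gamma-\ell_\sigma>1/2$, or $\ell_\gamma<q/(2+q)$ and $\ell_\sigma<1/2-1/q$. Neither is needed here. Related results for finite games appear in [3, 6].

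*Remark 2.* The global case of [12, Theorem 4] is stated under the pointwise condition $\langle v(x),z\rangle<0$ on $\mathcal X$, while its proof uses the uniform bound in Part 2. The two conditions agree when $\mathcal X$ is compact. In general the pointwise one is not enough. Take $\mathcal X=[0,\infty)$, $u(x)=e^{-x}$, $Q(y)=[y]_+$, $\mathcal S=\{0\}$ and $\mathcal Z=\{1\}$, with $\gamma_n=1$, $\hat v_n=v(X_n)+2/\sqrt n$ and $Y_1=1$. Since $e^{-t}\le1/t$ for $t>0$, induction gives $X_n\ge\sqrt n$. ◊

### 4.2. Technical proofs

Let $\tau_n=\sum_{k\le n}\gamma_k$. We use the weighting argument behind the inequalities of Hájek and Rényi [8] and Chow [5]. For $s>0$, put
$$\rho(s)=\sum_n\min\{s,1/n\}B_n+2\Big(\sum_n\min\{s,1/n\}^2M_n^2\Big)^{1/2}.$$
By (2), the series $\sum_nB_n/n$ and $\sum_nM_n^2/n^2$ converge. Dominated convergence then gives $\rho(s)\to0$ as $s\to0$.

**Lemma 1.** *Let $\|z\|\le1$ and $e_k=\langle\hat v_k-v(X_k),z\rangle$. For all $\lambda,T>0$,*
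$$\mathbb P\Big(\sum_{k\le n}\gamma_ke_k>\lambda(T+\tau_n)\text{ for some }n\ \Big|\ \mathcal F_1\Big)\le\frac{2\rho(\gamma/T)}{\lambda}.$$

**Proof.** Put $\alpha_k=\gamma_k/(T+\tau_k)$. The steps are nonincreasing, so $\alpha_k\le\min\{\gamma/T,1/k\}$. Let $N_n=\sum_{k\le n}\alpha_ke_k$, with $N_0=0$, and let $N^*=\sup_n|N_n|$.

Given $\mathcal F_k$, the variable $e_k$ has mean at most $B_k$ in absolute value and variance at most $M_k^2$. Applying (D2) to the centered part of $N_n$ gives $\mathbb E[N^*\mid\mathcal F_1]\le\rho(\gamma/T)$. Summation by parts gives
$$\sum_{k\le n}\gamma_ke_k=(T+\tau_n)N_n-\sum_{k\le n}\gamma_kN_{k-1}\le2(T+\tau_n)N^*.$$
The claim follows from Markov's inequality. ∎

**Proof of Theorem 2.** Rescale $\mathcal Z$ so that $\|z\|\le1$ for all $z\in\mathcal Z$. By coherence, the compactness of $\mathcal S$ and the continuity of $v$, there are $c,A>0$ such that $\langle v(Q(y)),z\rangle\le-c$ for all $z\in\mathcal Z$ and all $y$ in
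$$\mathcal D=\{y:\max\nolimits_{z\in\mathcal Z}\langle y,z\rangle<-A\}.$$
In Part 2 we may instead take $\mathcal D=\mathcal Y$.

Apply Lemma 1 with $\lambda=c/2$ to each $z\in\mathcal Z$. Outside an event of conditional probability at most $4|\mathcal Z|\rho(\gamma/T)/c$, we obtain, for all $n$ and $z$,
$$Y_1,\dots,Y_n\in\mathcal D\quad\Longrightarrow\quad\langle Y_{n+1},z\rangle\le\langle Y_1,z\rangle+\frac c2(T-\tau_n). \tag{5}$$

For Part 1, take $T=1$ and $\mathcal W=\{y:\max_z\langle y,z\rangle<-A-c/2\}$. This open set contains all large positive multiples of $v(x)$ for $x\in\mathcal S$. If $Y_1\in\mathcal W$ and (5) holds, then $Y_n\in\mathcal D$ for all $n$ by induction. Hence $\max_z\langle Y_n,z\rangle\to-\infty$, and $X_n\to\mathcal S$. The exceptional probability tends to $0$ with $\gamma$.

For Part 2, the premise of (5) always holds. So $\mathbb P(X_n\not\to\mathcal S)\le4|\mathcal Z|\rho(\gamma/T)/c$ for every $T$, and we let $T\to\infty$. ∎

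## 5. Concluding remarks

The proof of Theorem 1 uses the game and the mirror map only through Definition 1. It uses the schedule only through the conditions $\sum_n\gamma_n=\infty$, $\sum_n\gamma_nB_n<\infty$ and $\sum_n\gamma_n^2M_n^2<\infty$. The explicit bound (3) therefore holds for all deterministic sequences with these properties.

The method does require a strictly negative drift on each band. We have not addressed the description of general limit sets in [12], which rests on the theory of chain recurrence, or its result on convergence in finite time.
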